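\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\vcal}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{cor}[maintheo]{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remarks:\/} }{\medskip}

\title[Uniform asymptotics of multiplicities]
{Uniform asymptotics of multiplicities in tensor powers: walls, boundary and large highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

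\begin{document}

\begin{abstract}
We find the leading asymptotics, as $N\to\infty$, of the multiplicity of every weight and every irreducible summand of $V_\lambda^{\otimes N}$, where $V_\lambda$ is an irreducible representation of a compact connected Lie group $G$. The results are uniform in $\lambda$. For regular $\lambda$, each multiplicity is given by one formula on the whole weight polytope, including its boundary and the walls of the Weyl chamber. The relative error is $O(1/N)$, with a constant depending only on $G$. For singular $\lambda$ these formulas fail on part of the boundary. There we prove a factorization through a multiplicity of bounded size for a Levi subalgebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V_\lambda$ be the irreducible representation with highest weight $\lambda$ of a compact connected Lie group $G$. The subject of this article is the size, for large $N$, of
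\begin{itemize}
\item the multiplicity $m_N(\lambda;\nu)$ of the weight $\nu$ in $V_\lambda^{\otimes N}$;
\item the multiplicity $a_N(\lambda;\nu)$ of the summand $V_\nu$ in $V_\lambda^{\otimes N}$.
\end{itemize}
We obtain asymptotic formulas that cover every $\nu$, with remainders that are uniform in both $\nu$ and $\lambda$.

Biane \cite{B} found the asymptotics of $a_N$ for $|\nu|=O(\sqrt N)$. Tate and Zelditch \cite{TZ} viewed $m_N$ as a weighted count of lattice paths and applied steepest descent. For fixed regular $\lambda$ they obtained $m_N$ at distance $o(N)$ from the center of the weight polytope, and both multiplicities along rays through interior weights of $V_\lambda$. Their leading term for $a_N$ vanishes on the walls of the Weyl chamber. They proposed two further problems: the `rare events' near the boundary of the polytope, and the joint asymptotics as $N$ and $\lambda$ both grow.

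Postnova and Reshetikhin \cite{PR} extended the formula for $a_N$ in regular interior directions to products of several fixed representations, and suggested Poisson behavior near the boundary. Nazarov and Chizhikova \cite{NC} confirmed this near the highest weight for the spin representation of $\mf{so}_{2n+1}$, using an exact formula. The closest uniform results known to us are due to Trojan. His local limit theorem \cite{T1} gives $m_N$, for fixed $\lambda$, with relative error $O(N^{-1}D^{-2\eta})$. Here $\eta\ge1$ and $D$ is the distance from $\nu/N$ to the boundary, so $\nu$ must stay much further than $\sqrt N$ from the boundary. In \cite{T2} he treats cancellation along walls for random walks on affine buildings.

The shape of our answer can be seen in the binomial coefficients. Put
\[
s(k)=\frac{\sqrt{2\pi k}\,(k/e)^k}{k!}=1-\frac1{12k}+O(k^{-2}).
\]
Then, uniformly for $1\le k\le N/2$,
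\[
\binom Nk=\frac{N^N}{k^k(N-k)^{N-k}}\,\frac{s(k)}{\sqrt{2\pi k(N-k)/N}}\,\bigl(1+O(N^{-1})\bigr).
\]
The single factor $s(k)$ carries the Gaussian formula into the Poisson range. For regular $\lambda$ we show that one such factor for each simple root is enough.

We now fix notation. The center of $G$ acts by scalars, so we assume that the complexified Lie algebra $\mf g$ is semisimple. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\Phi_+$ the positive roots, $d=\#\Phi_+$, $\rho$ their half sum and $W$ the Weyl group. We write $i\sim j$ for adjacent nodes of the Dynkin diagram. Put $\lambda_i=\lambda(\alpha_i^\vee)$; the weight $\lambda$ is \emph{regular} if all $\lambda_i>0$, and \emph{singular} otherwise. On the real span of the coroots we use the coordinates $t_i=\alpha_i(t)$, and we set
\[
\chi_\lambda(t)=\sum_\mu m_1(\lambda;\mu)e^{\mu(t)},\qquad
\mu_\lambda=\nabla\log\chi_\lambda,\qquad
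A_\lambda=\Bigl(\frac{\partial^2\log\chi_\lambda}{\partial t_i\partial t_j}\Bigr).
\]
By Weyl symmetry it is enough to consider \emph{admissible} weights, meaning dominant weights of the form
\[
\nu=N\lambda-\sum_ik_i\alpha_i,\qquad k_i\in\N=\{0,1,2,\dots\}.
\]
The functions $F_\lambda=e^{-\lambda}\chi_\lambda$ and $\Delta=\prod_{\alpha\in\Phi_+}(1-e^{-\alpha})$ are polynomials in $z_i=e^{-t_i}$. By the Weyl character formula,
\begin{equation}\label{COEF}
m_N(\lambda;\nu)=[z^k]\,F_\lambda^N,\qquad a_N(\lambda;\nu)=[z^k]\,F_\lambda^N\Delta .
\end{equation}
Setting $z_i=0$ turns $F_\lambda$ and $\Delta$ into the corresponding polynomials for the diagram without the node $i$. So nodes with $k_i=0$ may be deleted. \emph{In \eqref{SADDLE} and in Theorems \ref{WT} and \ref{IRR}, all objects are formed for the subdiagram $\{i:k_i>0\}$.}

If all $k_i>0$, then $\lambda$ is nonzero on each component of the diagram, and $\nu$ is interior to the convex hull of $W(N\lambda)$. The logarithmic gradient of an exponential sum with positive coefficients and full-dimensional Newton polytope is a diffeomorphism onto the interior of that polytope \cite[\S4.2]{Fu}. Applied to $\chi_\lambda^N$ and $\chi_\lambda^N\chi_\rho$, this gives unique points $\tau,\sigma$ with
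\begin{equation}\label{SADDLE}
N\mu_\lambda(\tau)=\nu,\qquad N\mu_\lambda(\sigma)+\mu_\rho(\sigma)=\nu+\rho .
\end{equation}
The gradient of a strictly convex $W$-invariant function preserves each wall and each of its sides. Hence $\tau_i\ge0$ and $\sigma_i>0$.

All remainders are measured by
\[
\kappa=\kappa(\nu)=\min\Bigl\{N,\ \min_{j:\ \lambda_j=0,\ k_j>0}\ \max_{l\sim j}k_l\Bigr\}.
\]
In particular, \emph{$\kappa=N$ for every $\nu$ when $\lambda$ is regular.}

\subsection{Results on weight multiplicities}

\begin{maintheo}\label{WT}
For every dominant $\lambda$, every $N$ and every admissible $\nu$ with $\kappa\ge\kappa_0$,
\[
m_N(\lambda;\nu)=\frac{\chi_\lambda(\tau)^Ne^{-\nu(\tau)}}{\sqrt{\det\bigl(2\pi NA_\lambda(\tau)\bigr)}}\ \prod_is(k_i)\ \bigl(1+O(\kappa^{-1})\bigr).
\]
The number $\kappa_0$ and the implied constant depend only on $G$.
\end{maintheo}

\begin{rem}
The fraction is the leading term of \cite{TZ}; the lattice index $|\Pi(G)|$ appearing there is absorbed by our coordinates. Since $s(k)<1$, for regular $\lambda$ that term alone is asymptotic to $m_N$ exactly when all the $k_i$ tend to infinity. No relation between $N$ and the $\lambda_i$ is assumed, so the theorem includes the joint asymptotics.
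\end{rem}

\subsection{Results on irreducible multiplicities}

To pass from weights to irreducibles we evaluate the Weyl denominator at $\sigma$ instead of $\tau$. The resulting leading term never vanishes.

\begin{maintheo}\label{IRR}
Under the assumptions of Theorem \ref{WT}, and with the same uniformity,
\[
a_N(\lambda;\nu)=m_N(\lambda;\nu)\prod_{\alpha\in\Phi_+}\bigl(1-e^{-\alpha(\sigma)}\bigr)\ \bigl(1+O(\kappa^{-1})\bigr).
\]
\end{maintheo}

\subsection{Results on rare events for singular highest weights}

For singular $\lambda$, the number $\kappa$ can stay bounded as $N\to\infty$. Both theorems become false if $\kappa$ is replaced by $N$; see Section \ref{EX}. The next result covers the remaining weights.

Let $Z$ be a set of nodes with $\lambda_j=0$ for $j\in Z$. Let $Y$ be the set of nodes outside $Z$ that are adjacent to $Z$, and let $\mf g_Z\subset\mf g$ be the semisimple subalgebra with diagram $Z$. For $i\in Y$, let $U_i$ be the irreducible $\mf g_Z$-module whose highest weight is the restriction of $-\alpha_i$. Denote by $m(Z;\nu)$ and $a(Z;\nu)$ the multiplicities of the restriction of $\nu$, as a weight and as a highest weight, in $\bigotimes_{i\in Y}U_i^{\otimes k_i}$. Both equal $1$ if $Z=\emptyset$. Finally, put $\nu^\flat=\nu+\sum_{j\in Z}k_j\alpha_j$.

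\begin{maintheo}\label{SING}
Let $\nu$ be admissible, with $k_i\le p$ for all $i\in Y\cup Z$. If $\kappa(\nu^\flat)\ge\kappa_0(G,p)$, then $\nu^\flat$ is admissible and
\begin{align*}
m_N(\lambda;\nu)&=m(Z;\nu)\,m_N(\lambda;\nu^\flat)\,\bigl(1+O(\kappa(\nu^\flat)^{-1})\bigr),\\
a_N(\lambda;\nu)&=a(Z;\nu)\,a_N(\lambda;\nu^\flat)\,\bigl(1+O(\kappa(\nu^\flat)^{-1})\bigr).
\end{align*}
The implied constants depend only on $G$ and $p$.
\end{maintheo}

The three theorems together leave no case out. They also determine which summands occur.

\begin{cor}\label{ALL}
For every $\epsilon\in(0,1)$ there is $N_0=N_0(G,\epsilon)$ such that the following hold for all $N\ge N_0$, all dominant $\lambda$ and all admissible $\nu$.
\begin{itemize}
\item[(1)] For some $Z$ and some $p\le N_0$, Theorem \ref{SING} applies to $\nu$, Theorems \ref{WT} and \ref{IRR} apply to $\nu^\flat$, and each relative error is less than $\epsilon$.
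\item[(2)] $V_\nu$ occurs in $V_\lambda^{\otimes N}$ if and only if $a(Z_\lambda;\nu)>0$, where $Z_\lambda=\{j:\lambda_j=0\}$. For regular $\lambda$, every admissible $\nu$ occurs.
\end{itemize}
\end{cor}

\subsection{Organization}

Section \ref{AN} contains three analytic lemmas. In Section \ref{REP} we estimate the character $\chi_\lambda$ uniformly in $\lambda$ and then prove the results above. As in \cite{TZ}, we move the contour of a Fourier integral to a critical point. Here that point may tend to infinity, and each simple root has its own scale. Section \ref{EX} gives examples, and Section \ref{FINAL} has some closing comments.

\section{Asymptotics of coefficients of large powers}\label{AN}

Throughout, $|\cdot|$ is the maximum norm on vectors, $\ii=\sqrt{-1}$, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{The Poisson range}

The first lemma treats exponents $k_i$ of unrelated sizes, from $1$ up to a small multiple of the large parameter. For related results in one variable see \cite{Ga, Ll}.

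\begin{lem}\label{POIS}
Given $n$ and $R\ge1$, there are $\varrho,\eps_0>0$ with the following property. Let $g,b$ be holomorphic on $\{x\in\C^n:|x|<1/R\}$, with $|g|\le R$, $|b|\le1$ and $|\partial_ig(0)|\ge1/R$. Let $k_i$ be integers with $1\le k_i\le\eps_0\kappa$, and put $y_i=x_i\partial_ig$. Then $y(x)=k/\kappa$ has exactly one solution $\zeta$ with $|\zeta|<\varrho$, and $|\zeta_i|\asymp k_i/\kappa$. The matrix $\Gamma=(x_i\partial_iy_j)(\zeta)$ satisfies $|\det(\kappa\Gamma)/\prod k_i-1|\le1/2$, and
\[
[x^k]\,be^{\kappa g}=\frac{e^{\kappa g(\zeta)}\zeta^{-k}}{\sqrt{\det(2\pi\kappa\Gamma)}}\ \prod_is(k_i)\ \bigl(b(\zeta)+O(\kappa^{-1})\bigr).
\]
The constants depend only on $n$ and $R$.
\end{lem}

\begin{proof}
After subtracting a constant and rescaling the $x_i$, we may assume $g(0)=0$ and $\partial_ig(0)=1$. Join $g$ to $g_0=\sum x_i$ by $g_a(x)=g(ax)/a$, $0\le a\le1$. We form $y,\zeta,\Gamma$ for each $g_a$, and a dot denotes $\partial/\partial a$ at fixed $x$. Uniformly in $a$ we have $y=x+O(|x|^2)$, so $y$ is a coordinate system on a polydisc of fixed size. For small $\eps_0$ this gives the assertions on $\zeta$. The assertion on $\Gamma$ follows from $\Gamma_{ij}=\delta_{ij}k_i/\kappa+\zeta_i\zeta_j\partial_i\partial_jg_a(\zeta)$.

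Write $\av f=[x^k]fe^{\kappa g_a}$ and $E=e^{\kappa g_a(\zeta)}\zeta^{-k}\det(2\pi\kappa\Gamma)^{-1/2}$. Call $f$ \emph{bounded} if it is holomorphic and $O(1)$ on a polydisc whose radius is independent of $\eps_0$. On the torus $x_i=\zeta_ie^{\ii\theta_i}$, $|\theta|\le\pi$, Taylor's formula gives
\[
\kappa\bigl(g_a(x)-g_a(\zeta)\bigr)=\sum k_i(e^{\ii\theta_i}-1)+O\Bigl(\eps_0\sum k_i\theta_i^2\Bigr).
\]
The real part is at most $-c\sum k_i\theta_i^2$. By Cauchy's formula, $\av f=O(|E|)$ for bounded $f$.

Regard $f$ as a function of $y$, put $y^0=k/\kappa$, and write
\[
f=f(\zeta)+\sum_i(y_i-y_i^0)f_i,\qquad f_i=\int_0^1\frac{\partial f}{\partial y_i}\bigl(y^0+u(y-y^0)\bigr)\,du .
\]
If $f$ is bounded, so is $Lf=\sum x_i\partial_if_i$. Since $[x^k](x_i\partial_i-k_i)(f_ie^{\kappa g_a})=0$,
\begin{equation}\label{IBP}
\av f=f(\zeta)\av1-\kappa^{-1}\av{Lf}=f(\zeta)\av1+O(|E|/\kappa).
\end{equation}
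Applying this to $\dot g$ and then to $L\dot g$, we get
\begin{equation}\label{ODE}
\frac{d}{da}\av1=\kappa\av{\dot g}=\bigl(\kappa\dot g(\zeta)-L\dot g(\zeta)\bigr)\av1+O(|E|/\kappa).
\end{equation}

We claim that the coefficient of $\av1$ is $\frac d{da}\log E$. At $\zeta$ we have $x_i\partial_i=\sum_j\Gamma_{ij}\partial_{y_j}$, and so $Lf(\zeta)=\frac12\sum\Gamma_{ij}\partial_{y_i}\partial_{y_j}f$. Near $y^0$, the function $S_a(y)=g_a(x)-\sum y_i\log x_i$ satisfies $\partial_{y_i}S_a=-\log x_i$ and $\partial_aS_a=\dot g$. Its Hessian at $y^0$ is $-\Gamma^{-1}$. Therefore
\[
\frac d{da}\log\det\Gamma=-\operatorname{tr}\Bigl(\Gamma\frac{d}{da}\Gamma^{-1}\Bigr)=\sum\Gamma_{ij}\partial_{y_i}\partial_{y_j}\dot g=2L\dot g(\zeta).
\]
As $E=e^{\kappa S_a(y^0)}\det(2\pi\kappa\Gamma)^{-1/2}$, the claim follows.

Thus \eqref{ODE} says that $\frac d{da}(\av1/E)=O(\kappa^{-1})$. At $a=0$ we have $\av1=\prod\kappa^{k_i}/k_i!$, which means $\av1/E=\prod s(k_i)\asymp1$. Now integrate in $a$ and use \eqref{IBP} with $f=b$.
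\end{proof}

\subsection{The Gaussian range}

Next we need Laplace's method with several large parameters and a complex base point.

\begin{lem}\label{GAUSS}
Let $\kappa_j\ge1$ for $1\le j\le n$. Let $f,b$ be holomorphic on $\{u\in\C^n:|u|<1/R\}$, with $|b|\le1$ and $|\partial_jf|\le R\kappa_j$. Suppose that $f''(0)$ is real and $f''(0)\ge R^{-1}\diag(\kappa_j)$. If $\delta$ is small in terms of $n,R$, then for complex $|v|\le\delta$ we have $|\det f''(v)|\asymp\prod\kappa_j$ and
\[
\frac1{(2\pi)^n}\int_{[-\delta,\delta]^n}e^{f(v+\ii u)-f(v)-\ii u\cdot f'(v)}\,b(v+\ii u)\,du
=\frac{b(v)+O(1/\min\kappa_j)}{\sqrt{\det(2\pi f''(v))}} .
\]
The constants depend only on $n,R,\delta$.
\end{lem}

\begin{proof}
Put $Q=\sum\kappa_ju_j^2$. By Cauchy's estimates, a derivative of $f$ of order $2$, $3$ or $4$ that contains $\partial_i\partial_j$ is $O(\min(\kappa_i,\kappa_j))=O(\sqrt{\kappa_i\kappa_j})$ near $0$. So for small $\delta$ the matrix $(f''_{ij}(v)/\sqrt{\kappa_i\kappa_j})$ is bounded and its real part is at least $c$. The exponent equals $-\frac12f''(v)[u,u]+T(u)+O(|u|^2Q)$, where $T=O(|u|Q)$ is a cubic form. Hence the integrand is
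\[
e^{-\frac12f''(v)[u,u]}\bigl(b(v)+b(v)T(u)+\ii u\cdot b'(v)\bigr)+O\bigl(|u|^2(1+Q)^2e^{-cQ}\bigr).
\]
The odd terms integrate to zero. Since $|u|^2\le Q/\min\kappa_j$, the remainder contributes $O(\prod\kappa_j^{-1/2}/\min\kappa_j)$. Extending the Gaussian integral to $\R^n$ costs no more than this.
\end{proof}

\subsection{Alternating sums}

The following standard fact will recover the cancellation near the walls.

\begin{lem}\label{DIV}
Let $W'$ be a Weyl group with positive roots $\Phi'_+$, where $\#\Phi'_+\le d$. If $f$ is of class $C^d$ on an invariant Euclidean ball centered at $0$, then on that ball
\[
\Bigl|\sum_{w\in W'}\sgn(w)f(wy)\Bigr|\le C\|f\|_{C^d}\prod_{\alpha\in\Phi'_+}|\alpha(y)|,
\]
with $C$ depending only on the root system.
\end{lem}

\begin{proof}
The sum vanishes on each root hyperplane. If a $C^m$ function vanishes on $\ker\alpha$, its quotient by $\alpha$ is a constant times the average of its normal derivative along the perpendicular to $\ker\alpha$. So the $C^{m-1}$ norm of the quotient is controlled, and the quotient still vanishes on the other hyperplanes. Divide by the positive roots in turn.
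\end{proof}

\section{Application to tensor powers}\label{REP}

In this section $\lambda$ is nonzero on each component of the diagram. Constants depend only on $G$ unless stated otherwise, and they are chosen to serve for all subdiagrams. We write
\[
F=F_\lambda=\sum_{n\in\N^r}m(n)e^{-n\cdot t},\qquad m(n)=m_1\bigl(\lambda;\lambda-\textstyle\sum n_i\alpha_i\bigr).
\]
Positive roots are identified with their coordinate vectors in $\N^r$, and $i\in\alpha$ means that $\alpha_i$ occurs in $\alpha$. Recall that the support of a root is connected, and that the sum of the simple roots along a path in the diagram is a root.

\subsection{Relation between multiplicities and lattice points in boxes}

Put $\ell_\alpha=\lambda(\alpha^\vee)$. Choose a node $l(\alpha)\in\alpha$ at which $\lambda_l$ is largest, so that $\lambda_{l(\alpha)}\le\ell_\alpha\le C\lambda_{l(\alpha)}$. Let $f_\alpha$ be a root vector for $-\alpha$, and $v_\lambda$ a highest weight vector. The lower bound below is a simple case of the semigroup property of essential monomials, an idea of Vinberg developed by Feigin, Fourier and Littelmann \cite{FFL}.

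\begin{lem}\label{PBW}
Consider the families $(p_\alpha)\in\N^{\Phi_+}$ with $\sum p_\alpha\alpha=n$.
\begin{itemize}
\item[(1)] $m(n)$ is at most the number of families with $p_\alpha\le\ell_\alpha$ for all $\alpha$. For $\gamma\in\Phi_+$, the multiplicities of $V_\lambda/f_\gamma V_\lambda$ obey the same bound with the added condition $p_\gamma=0$.
\item[(2)] $m(n)$ is at least the number of families with $\sum_{l(\alpha)=l}p_\alpha\le\lambda_l$ for all $l$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The vectors $\prod f_\alpha^{p_\alpha}v_\lambda$, with the factors in any fixed order, span $V_\lambda$. If $p_\alpha>\ell_\alpha$, then modulo monomials of lower degree we may let $f_\alpha^{p_\alpha}$ act first, and it kills $v_\lambda$. By induction on the degree, the vectors with all $p_\alpha\le\ell_\alpha$ span. For the quotient, put $f_\gamma$ on the left.

(2) Let $R_\lambda$ be the space of polynomials $\psi(\exp(\sum x_\alpha f_\alpha)v_\lambda)$, $\psi\in V_\lambda^*$, and give $x_\alpha$ the weight $\alpha$. The part of $R_\lambda$ of weight $n$ has dimension $m(n)$. We have $1\in R_\lambda$, and $R_\lambda R_\mu\subset R_{\lambda+\mu}$ because $v_\lambda\otimes v_\mu$ generates $V_{\lambda+\mu}$. Let $\varpi$ be the fundamental weight at the node $l(\alpha)$. Since $f_\alpha v_\varpi\ne0$, the space $R_\varpi$ contains a polynomial $y_\alpha$ of weight $\alpha$ that equals $x_\alpha$ plus terms of degree at least two. For the families in (2), the products $\prod y_\alpha^{p_\alpha}$ lie in $R_\lambda$. Their terms of lowest degree are distinct monomials, so they are linearly independent.
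\end{proof}

\subsection{Uniform estimates for the character}

Fix a real point $t$ with all $t_i\ge0$. Let $t[i,l]$ be the sum of the $t_j$ along the path from $i$ to $l$, both ends included; it is $\infty$ if there is no path. Define
\[
h_i=\min\Bigl\{1,\min_{\lambda_l>0}\bigl(\lambda_l^{-1}+t[i,l]\bigr)\Bigr\},\quad
q_i=\max_{\lambda_l>0}e^{-t[i,l]},\quad
L_\alpha=1+\min\Bigl\{\ell_\alpha,\frac1{\alpha(t)}\Bigr\}.
\]
It is immediate that
\begin{equation}\label{LIP}
h_j\le h_i+t_j\ \text{ if } i\sim j,\qquad\qquad t_i\le h_i\ \text{ and }\ q_i\ge e^{-1}\ \text{ if } h_i<1 .
\end{equation}
Let $\dcal(t,c)=\{t'\in\C^r:|t_i'-t_i|\le ch_i\text{ for all }i\}$. For real $t'$, let $\mathbf P_{t'}(n)=m(n)e^{-n\cdot t'}/F(t')$, with expectation $\mathbf E_{t'}$. Let $\|\theta\|$ be the distance from $\theta\in\R$ to $2\pi\Z$.

The next proposition says roughly that $n_i$ is nonzero with probability $q_i$, and then has size $1/h_i$. In type $A$, part (a) corresponds to an estimate of Graczyk and Sawyer \cite{GS} for Harish-Chandra integrals. Part (d) is akin to the decay estimate of Etingof and Rains \cite{ER} for asymptotic characters.

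\begin{prop}\label{STEP}
There is $c_0>0$ such that, for real $t'\in\dcal(t,c_0)$ and $\theta\in\R^r$,
\begin{itemize}
\item[(a)] $F(t')\asymp\prod_\alpha L_\alpha$;
\item[(b)] $\mathbf P_{t'}(n_i\ne0)\le Cq_i$;
\item[(c)] $\mathbf E_{t'}n_i\asymp q_i/h_i$ and $\mathbf E_{t'}n_i^2\le Cq_i/h_i^2$;
\item[(d)] $|F(t'+\ii\theta)|\le F(t')\prod_i(1+\|\theta_i\|^2/h_i^2)^{-cq_i}$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(e)] $|F/F(t)-1|\le\frac12$ and $|h_i\partial_i\log F|\le Cq_i$ on all of $\dcal(t,c_0)$, and $(\log F)''(t)\asymp\diag(q_i/h_i^2)$ as quadratic forms.
\end{itemize}
\end{prop}

\begin{proof}
We first compare roots with nodes. If $i\in\alpha$, then $t[i,l(\alpha)]\le\alpha(t)$. Hence
\begin{equation}\label{UP}
e^{-\alpha(t)}\le q_i,\qquad h_iL_\alpha\le C\qquad(i\in\alpha,\ \ell_\alpha>0).
\end{equation}
Conversely, given $i$, let $l$ attain the minimum in $h_i$ if $h_i<1$, and the maximum in $q_i$ otherwise. Let $\gamma_i$ be the sum of the simple roots along the path from $i$ to $l$. Then $\gamma_i$, and $\gamma_i-\alpha_i$ if it is nonzero, are roots $\gamma$ with
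\begin{equation}\label{LOW}
\ell_\gamma>0,\qquad e^{-\gamma(t)}\ge q_i/e,\qquad h_iL_\gamma\ge1 .
\end{equation}

Let $\ell_\alpha>0$. For small $c_0$, \eqref{UP} gives $|\alpha(t')-\alpha(t)|\le1/(2L_\alpha)$. It follows that
\begin{equation}\label{GEO}
\sum_{p=1}^{\ell_\alpha}e^{-p\alpha(t')}\le Ce^{-\alpha(t)}L_\alpha,\qquad
e^{-p\alpha(t')}\ge\begin{cases}c,&0\le p\le L_\alpha-1,\\ ce^{-\alpha(t)},&0\le p\le L_\alpha.\end{cases}
\end{equation}
For the first inequality, bound each term if $\ell_\alpha\alpha(t)\le1$. Otherwise $\alpha(t')\ge\alpha(t)/2$, and we sum the geometric series. Lemma \ref{PBW}(1), \eqref{UP} and \eqref{GEO} now give
\begin{equation}\label{UPPER}
F(t')\le C\prod L_\alpha,\qquad \sum_{n_i\ne0}m(n)e^{-n\cdot t'}\le Cq_i\prod L_\alpha .
\end{equation}

Fix $\alpha$ with $\ell_\alpha>0$, and consider the box of integer points
\[
0\le p_\alpha\le p^*=\min\{\lceil\lambda_{l(\alpha)}/2\rceil,\lfloor L_\alpha\rfloor\},\qquad
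0\le p_\gamma\le\min\{\lambda_{l(\gamma)}/(2d),\,L_\gamma-1\}\quad(\gamma\ne\alpha).
\]
Here $1\le p^*\asymp L_\alpha$. The box has $\asymp\prod L_\gamma$ points, and all of them satisfy the condition in Lemma \ref{PBW}(2). By \eqref{GEO}, the points with $p_\alpha<p^*$ give the lower bound in (a). With \eqref{UPPER} this proves (a) and (b). Using all the points, we obtain
\begin{equation}\label{MINOR}
\mathbf P_{t'}\ge ce^{-\alpha(t)}\,\mathbf U_\alpha ,
\end{equation}
where $\mathbf U_\alpha$ is the law of $\sum p_\gamma\gamma$ for a uniform point of the box. Taking $\alpha=\gamma_i$ gives $\mathbf E_{t'}n_i\ge cq_i/h_i$. For the upper bounds in (c), use $h_in_i+(h_in_i)^2\le Ce^{c_0h_in_i/2}1_{n_i\ne0}$, apply \eqref{UPPER} with $t_i'$ lowered by $c_0h_i/2$, and halve $c_0$.

To prove (d), put $y=L_\alpha\|\alpha(\theta)\|$ and $\Lambda=|F(t'+\ii\theta)|/F(t')$. By \eqref{MINOR} and the usual bound for the Dirichlet kernel,
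\[
\Lambda\le1-ce^{-\alpha(t)}\Bigl(1-\Bigl|\frac1{p^*+1}\sum_{p=0}^{p^*}e^{-\ii p\alpha(\theta)}\Bigr|\Bigr)\le1-c'e^{-\alpha(t)}\min(1,y^2).
\]
For large $y$, split $V_\lambda$ into strings under the $\mf{sl}_2$ attached to $\alpha$. With $x=e^{-\alpha(t')}$, summation by parts on a string with $m+1$ weights gives
\[
\bigl|1-e^{-\ii\alpha(\theta)}\bigr|\,\Bigl|\sum_{p=0}^mx^pe^{-\ii p\alpha(\theta)}\Bigr|\le2\max(1,x^m)\le2+2(x-1)_+\sum_{p=0}^mx^p .
\]
Here $(x-1)_+\le C/L_\alpha$. The tops of the strings form a basis of $V_\lambda/f_\alpha V_\lambda$. By Lemma \ref{PBW}(1), they contribute at most $C\prod_{\gamma\ne\alpha}L_\gamma\le CF(t')/L_\alpha$ to $F(t')$. Summing over the strings gives $\Lambda\le C/y$.

The two bounds together give $\Lambda\le(1+y^2)^{-ce^{-\alpha(t)}}$. One of the roots $\gamma$ in \eqref{LOW} has $\|\gamma(\theta)\|\ge\|\theta_i\|/2$. Hence $\Lambda\le(1+\|\theta_i\|^2/h_i^2)^{-cq_i}$, and (d) follows by taking the geometric mean over $i$.

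Finally, $|F|\le CF(t)$ on $\dcal(t,c_0)$ by (a). The Schwarz lemma gives the first assertion of (e) after shrinking $c_0$. The second assertion and the upper bound for the Hessian follow from (c). The lower bound follows by expanding (d) at $\theta=0$.
\end{proof}

\subsection{The choice of contour}\label{CONT}

Assume from now on that $\nu$ is admissible, all $k_i\ge1$, and $\kappa$ is large. Let $\eta\in\{0,1\}$ and
\[
\Psi=N\log F+\eta\log F_\rho,\qquad F_\rho=\prod_{\alpha\in\Phi_+}(1+e^{-\alpha}).
\]
Let $t^*$ be the solution of $-\Psi'(t^*)=k$. Thus $t^*=\tau$ if $\eta=0$, and $t^*=\sigma$ if $\eta=1$. The numbers $h_i,q_i,L_\alpha$ are now taken at $t^*$. By Proposition \ref{STEP}(c),
\begin{equation}\label{KQ}
cNq_i/h_i\le k_i\le CNq_i/h_i+Ce^{-t_i^*}.
\end{equation}

Put $M_i=Nq_ie^{t_i^*}$. We claim that
\begin{equation}\label{MI}
M_i\ge c_1\kappa\quad\text{for all } i,
\end{equation}
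with a constant $0<c_1\le1$. If $\lambda_i>0$, then $M_i=N$. Otherwise $i$ has a neighbor $l$ with $k_l\ge\kappa$, and $M_i\ge Nq_l$. If $h_l<1$ then $Nq_l\ge N/e$ by \eqref{LIP}. If $h_l=1$ then $Nq_l\ge c\kappa$ by \eqref{KQ}. This proves \eqref{MI}.

We shall choose small constants $\eps,\delta,\eps'$ in this order, and $\kappa_0$ last. Divide the nodes into a Poisson set and a Gaussian set:
\[
I=\{i:Nq_i\le\eps\kappa\},\qquad K=\{j:Nq_j>\eps\kappa\}.
\]
We take $\eps<c_1/e$. For $i\in I$ we have $e^{-t_i^*}=Nq_i/M_i$, so \eqref{LIP}, \eqref{KQ} and \eqref{MI} give $t_i^*>1$, $h_i=1$ and $k_i\asymp Nq_i$. Introduce coordinates $(x,u)\in\C^I\times\C^K$ by
\[
x_i=M_ie^{-t_i}/\kappa\quad(i\in I),\qquad t_j=t_j^*+h_ju_j\quad(j\in K).
\]
The point $t^*$ has coordinates $(x^*,0)$, with $x_i^*=Nq_i/\kappa\le\eps$.

Let $B$ be $1$ or $\Delta$, and put $b=B/F_\rho^\eta$, so that $F^NB=be^\Psi$. Put $\beta=1$ if $B=1$. If $B=\Delta$, put $\beta=\prod_\alpha\beta_\alpha$, where $\beta_\alpha=\max_{i\in\alpha}h_i$. For $\theta\in\R^r$ write $\omega_i=\theta_i/h_i$. Then
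\begin{equation}\label{AMP}
|1-e^{-\alpha(t+\ii\theta)}|\le C\beta_\alpha(1+|\omega|),\qquad t\in\dcal(t^*,c_0).
\end{equation}
This is clear if $\beta_\alpha=1$. Otherwise it holds because $t_i^*\le h_i$ for all $i\in\alpha$.

\begin{lem}\label{HOL}
The functions $\Psi$ and $b$ are holomorphic in $(x,u)$ for $|x|,|u|<c$. There $|b|\le C\beta$, and $g(x,u)=\kappa^{-1}(\Psi(x,u)-\Psi(0,u))$ satisfies $|g|\le C$ and $|\partial_{x_i}g(0,u)|\ge c$. These constants do not depend on $\eps$.
\end{lem}

\begin{proof}
Let $\tilde t$ be the point with coordinates $(x,0)$, where $0<x_i\le c_1/e$. Both $\tilde t_i$ and $t_i^*$ are at least $1$ for $i\in I$. So the scales at $\tilde t$ satisfy $\tilde h=h$ and $\tilde L_\alpha\asymp L_\alpha$. We claim that
\begin{equation}\label{QT}
\kappa x_i\le N\tilde q_i\le\kappa|x|\qquad(i\in I).
\end{equation}
Consider a path from $i$ to a node $l$ with $\lambda_l>0$, and let $i'$ be its last node in $I$. Then
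\[
e^{-\tilde t[i,l]}\le e^{-\tilde t_{i'}}e^{t_{i'}^*}e^{-t^*[i',l]}\le e^{-\tilde t_{i'}}M_{i'}/N=\kappa x_{i'}/N,
\]
which is the upper bound. On a path that attains $q_i$, each node $j\ne i$ has $Nq_j\ge M_i>\eps\kappa$, and so lies in $K$. For this path $e^{-\tilde t[i,l]}=\kappa x_i/N$, which is the lower bound.

By Proposition \ref{STEP}(a), $F(x,0)\asymp F(t^*)$, and this persists at $x=0$. Now apply (a) and (b) at the point with all $x_i=c_1/e$. Since the coefficients of $F$ are nonnegative, we get
\[
|F(x,u)|\le CF(t^*),\qquad|F(x,u)-F(0,u)|\le C\frac\kappa NF(t^*)
\]
for complex $|x|\le c_1/e$ and $|u|\le c_0$. By the Schwarz lemma, $|F/F(0,0)-1|\le\frac12$ on a smaller polydisc. There $N\log F(x,u)-N\log F(0,u)=O(\kappa)$.

On a small polydisc each factor $1+e^{-\alpha}$ is bounded and has real part at least $\frac12$. So $\log F_\rho$ is holomorphic and bounded, and $|g|\le C$. The bound on $b$ follows from \eqref{AMP}, since the roots that meet $I$ have $\beta_\alpha=1$ and give bounded factors.

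Finally, (c) and \eqref{QT} give $\kappa x_i\partial_{x_i}g(x,0)\ge N\mathbf E_{\tilde t}n_i\ge c\kappa x_i$. Hence $\partial_{x_i}g(0,0)\ge c$. Cauchy's estimates extend the bound to small $u$.
\end{proof}

Fix $\eps$ so small that Lemma \ref{POIS} applies to $g(\cdot,u)$ and $(k_i)_{i\in I}$, and that $2\eps<\varrho$. The solution $\zeta(u)$ is holomorphic in $u$. By uniqueness it is real for real $u$, and $\zeta(0)=x^*$. The ratios $\zeta_i(u)/x_i^*$ are bounded, so they equal $1+O(|u|)$. For small $u$, let $t(u)$ be the point with coordinates $(\zeta(u),u)$, with $t(0)=t^*$, and put $k(u)=-\Psi'(t(u))$. Then
\[
t(u)\in\dcal(t^*,C|u|),\qquad k_i(u)=k_i\quad(i\in I).
\]

For a polynomial $P$ in $z$, a measurable set $\Theta\subset[-\pi,\pi]^r$ and $v\in\R^K$ with $|v|\le\delta/2$, define
\[
H_\Theta[P](v)=\frac{e^{-\Psi(t(v))}}{(2\pi)^r}\int_\Theta P(t(v)+\ii\theta)\,e^{\ii k(v)\cdot\theta}\,d\theta .
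\]
We omit $\Theta$ when it is the whole cube. Then
\begin{equation}\label{EXACT}
H[P](v)=e^{-\Psi(t(v))-k(v)\cdot t(v)}\,[z^{k(v)}]P\qquad\text{whenever } k(v)\in\Z^r .
\end{equation}
The multiplicities come from $v=0$, but near the walls we also need derivatives in $v$. All $C^d$ norms are taken on $|v|\le\delta/2$.

\subsection{Proof of Theorem \ref{WT}}

We begin with an upper bound. Put $\vcal=\prod_ih_i(Nq_i)^{-1/2}$.

\begin{lem}\label{TAIL}
Let $0\le m\le m_0$ and $A>0$. Let $P$ be a polynomial with
\[
|P(t+\ii\theta)|\le A\,F(t^*)^m(1+|\omega|)^d\qquad(t\in\dcal(t^*,c_0),\ |\theta|\le\pi).
\]
Then $\|H_\Theta[F^{N-m}P]\|_{C^d}\le CA\vcal$. If $\max_{j\in K}|\omega_j|>\delta$ on $\Theta$, the bound improves to $CA\vcal e^{-c\kappa}$. Here $C$ and $\kappa_0$ may depend on $m_0$.
\end{lem}

\begin{proof}
Let $t=t(v)$, $\bar n=-(\log F)'(t)$ and $\bar n_\rho=-(\log F_\rho)'(t)$. The integrand, with the factor $e^{-\Psi(t)}$ included, is $\varphi^{N-m}\psi$, where
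\[
\varphi=\frac{F(t+\ii\theta)}{F(t)}e^{\ii\theta\cdot\bar n},\qquad
\psi=\frac{P(t+\ii\theta)}{F(t)^mF_\rho(t)^\eta}\,e^{\ii\theta\cdot(m\bar n+\eta\bar n_\rho)} .
\]
Fix $\theta$, and let $v$ range over a complex polydisc of radius $c/(1+|\omega|)$ about a real point. The functions $h_i\bar n_i$ are bounded, holomorphic, and real for real $v$. So $\operatorname{Im}(\theta\cdot\bar n)=O(1)$ on this polydisc, and $|\psi|\le CA(1+|\omega|)^d$.

Put $X=\theta\cdot(n-\bar n)$. We have $\sum m(n)e^{-n\cdot t}X=0$ and $\operatorname{Im}X=O(1)$. Therefore, by Proposition \ref{STEP}(c) and (e),
\[
|\varphi-1|=\Bigl|\sum_n\frac{m(n)e^{-n\cdot t}}{F(t)}(e^{-\ii X}-1+\ii X)\Bigr|\le C\,\mathbf E_{\operatorname{Re}t}|X|^2\le\frac{CQ}N,
\]
where $Q=\sum Nq_i\omega_i^2$. By Cauchy's estimates, at real $v$ each derivative of $\varphi$ of order between $1$ and $d$ is $O((1+|\omega|)^dQ/N)$. By the Leibniz rule and Proposition \ref{STEP}(d), the derivatives of $\varphi^{N-m}\psi$ of order at most $d$ are bounded by
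\[
CA(1+|\omega|)^C(1+Q)^d|\varphi|^{N-m-d}\le CA\prod_i(1+Nq_i\omega_i^2)^d(1+\omega_i^2)^{C-cNq_i}.
\]
The $i$-th factor has integral $O((Nq_i)^{-1/2})$ in $\omega_i$. For $i\in I$ this is because $|\omega_i|\le\pi$, and for $i\in K$ because $Nq_i>\eps\kappa_0$ is large. Since $d\theta=\prod h_i\,d\omega_i$, the first bound follows. If $|\omega_j|>\delta$ with $j\in K$, half of the exponent $cNq_j$ yields the factor $e^{-c\kappa}$.
\end{proof}

\begin{prop}\label{MAIN}
Let $S=\prod_{i\in I}s(k_i)$. Then $\det\Psi''(t(v))\asymp\vcal^{-2}$, and
\[
H[F^NB](v)=\frac{S}{\sqrt{\det(2\pi\Psi''(t(v)))}}\,\bigl(b(t(v))+\ecal(v)\bigr),\qquad\|\ecal\|_{C^d}\le\frac{C\beta}\kappa .
\]
\end{prop}

\begin{proof}
Put $f(u)=\Psi(t(u))+\sum_{i\in I}k_it_i(u)$. Let $R(u)$ be the coefficient of $\prod_{i\in I}z_i^{k_i}$ in $F^NB$, and let $\Psi''_I$ be the $I\times I$ block of $\Psi''$. Lemmas \ref{POIS} and \ref{HOL} give, for small complex $u$,
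\[
R(u)=e^{f(u)}\,\frac{S}{\sqrt{\det(2\pi\Psi''_I(t(u)))}}\,\bigl(b(t(u))+O(\beta/\kappa)\bigr).
\]
The determinant has modulus $\asymp\prod_Ik_i$. The remainder is holomorphic in $u$, since all the other terms are.

Because $\partial_i\Psi(t(u))=-k_i$ for $i\in I$, we have $\partial_jf=-h_jk_j(u)$. This is $O(Nq_j)$ by Proposition \ref{STEP}(e). Differentiating again shows that $(f''_{jl}/h_jh_l)$ is the Schur complement of $\Psi''_I$ in $\Psi''$. Hence
\begin{equation}\label{SCHUR}
\det\Psi''=\det\Psi''_I\,\det f''\,\prod_{j\in K}h_j^{-2}.
\end{equation}
By (e) and the convexity of $\log F_\rho$, we also get $f''(0)\ge c\diag(Nq_j)$. So Lemma \ref{GAUSS} applies to $f$ with $\kappa_j=Nq_j$, and we fix $\delta$ accordingly. In particular $|\det\Psi''(t(v))|\asymp\vcal^{-2}$ for complex $|v|\le\delta$.

Let $\Theta$ be the part of the cube where $|\omega_j|\le\delta$ for all $j\in K$. Integrating first in the $\theta_i$ with $i\in I$, we find
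\[
H_\Theta[F^NB](v)=\prod_{j\in K}\frac{h_j}{2\pi}\int_{[-\delta,\delta]^K}R(v+\ii u)\,e^{-f(v)-\ii u\cdot f'(v)}\,du .
\]
By Lemma \ref{GAUSS} and \eqref{SCHUR}, this has the asserted form, with a remainder that is holomorphic and $O(\beta/\kappa)$ for complex $|v|\le\delta$. Cauchy's estimates bound its $C^d$ norm. By \eqref{AMP} and Lemma \ref{TAIL} with $m=0$, the rest of the cube contributes $O(\beta\vcal e^{-c\kappa})$ in $C^d$.
\end{proof}

\noindent{\it Completion of proof of Theorem \ref{WT}.}
Take $\eta=0$, $B=1$ and $v=0$ in Proposition \ref{MAIN} and \eqref{EXACT}. We have $e^{\Psi(\tau)+k\cdot\tau}=\chi_\lambda(\tau)^Ne^{-\nu(\tau)}$ and $\Psi''=NA_\lambda$. For $j\in K$, \eqref{KQ} gives $k_j\ge c\kappa$. So the missing factors $s(k_j)$ are $1+O(\kappa^{-1})$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{IRR}}

Now let $\eta=1$ and $B=\Delta$, so that $b=\prod_\alpha\tanh(\alpha/2)$. Near a wall, $b(t^*)$ can be much smaller than the error bound $\beta/\kappa$. We show that the error shrinks with it. Put
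\[
J=\{j:t_j^*\le\eps'h_j\}\subset K .
\]
Let $W_J$ and $\Phi_J$ be the Weyl group and the positive roots of the subdiagram $J$.

Since $\log(\chi_\lambda^N\chi_\rho)$ is $W$-invariant, its gradient $N\lambda+\rho+\sum\partial_i\Psi\,\alpha_i$ is equivariant. For the same reason
\begin{equation}\label{INV}
\Psi(t)-t\cdot\Psi'(t)\quad\text{and}\quad\det\Psi''(t)\quad\text{are $W$-invariant.}
\end{equation}

\begin{lem}\label{WALL}
For small $\eps'$ and each $w\in W_J$, there is $v_w$ with $|v_w|\le\delta/2$ and
\[
t(v_w)=wt^*,\qquad N\lambda+\rho-\sum k_i(v_w)\alpha_i=w(\nu+\rho).
\]
If $f$ is of class $C^d$ and $f(v_w)=\sgn(w)f(0)$ for all $w\in W_J$, then
\[
|f(0)|\le C\beta^{-1}b(t^*)\,\|f\|_{C^d}.
\]
\end{lem}

\begin{proof}
By \eqref{LIP}, $h_j\le2h_i$ whenever $j\in J$ and $i\sim j$. So $h_j\asymp\hat h_j$, where $\hat h_j$ is the maximum of $h$ on the component of $J$ that contains $j$. Write $t^*=T(y^*)$, where
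\[
T(y)=t^\circ+\sum_{j\in J}y_j\hat h_j\alpha_j^\vee
\]
and $t^\circ$ is fixed by $W_J$. Inverting the Cartan matrix of each component gives $|y^*|\le C\eps'$. If we identify $y$ with $\sum y_j\alpha_j^\vee$, then $T$ is $W_J$-equivariant. The coroot $\alpha_j^\vee$ moves only $t_j$ and the neighboring coordinates. Hence $T$ maps an invariant ball of radius $C\eps'$, containing $y^*$, into $\dcal(t^*,C'\eps')$.

Let $v(y)$ be the $u$-coordinates of $T(y)$. This is an affine map with bounded coefficients, and $|v(y)|\le\delta/2$ on the ball if $\eps'$ is small. Put $v_w=v(wy^*)$. The difference $w(\nu+\rho)-(\nu+\rho)$ involves only the $\alpha_j$ with $j\in J$. By equivariance, $-\partial_i\Psi(wt^*)=k_i$ for $i\in I$. The $x$-coordinates of $wt^*$ are at most $2\eps<\varrho$. The uniqueness in Lemma \ref{POIS} now gives $t(v_w)=wt^*$, and equivariance gives the formula for $k(v_w)$.

For $\alpha\in\Phi_J$ we have $\alpha(y^*)\asymp\alpha(t^*)/\beta_\alpha$. Applying Lemma \ref{DIV} to $f(v(y))$, we obtain
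\[
|f(0)|\le C\|f\|_{C^d}\,\beta^{-1}\prod_{\alpha\in\Phi_J}\alpha(t^*)\prod_{\alpha\in\Phi_+\setminus\Phi_J}\beta_\alpha .
\]
It remains to bound each factor by $C\tanh(\alpha(t^*)/2)$. If $\alpha\in\Phi_J$, this holds because $\alpha(t^*)\le C$. Otherwise there is $i\in\alpha$ with $i\notin J$, so $h_i\le\alpha(t^*)/\eps'$. Using \eqref{LIP} along paths in the support of $\alpha$, we get $\beta_\alpha\le h_i+\alpha(t^*)\le C\alpha(t^*)$. Since also $\beta_\alpha\le1$, the bound follows.
\end{proof}

\noindent{\it Completion of proof of Theorem \ref{IRR}.}
The number $[z^{k(v_w)}]F^N\Delta$ is the coefficient of $e^{w(\nu+\rho)}$ in the alternating function $\chi_\lambda^Ne^\rho\Delta$. So it equals $\sgn(w)a_N(\lambda;\nu)$. The function $b$ is alternating too. By \eqref{EXACT} and \eqref{INV}, the remainder in Proposition \ref{MAIN} therefore satisfies $\ecal(v_w)=\sgn(w)\ecal(0)$. Lemma \ref{WALL} gives $|\ecal(0)|\le Cb(\sigma)/\kappa$. Thus
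\[
a_N(\lambda;\nu)=\frac{S\,e^{\Psi(\sigma)+k\cdot\sigma}}{\sqrt{\det(2\pi\Psi''(\sigma))}}\,\frac{\Delta(\sigma)}{F_\rho(\sigma)}\,\bigl(1+O(\kappa^{-1})\bigr).
\]
Since $F_\rho(\sigma)\asymp1$, Proposition \ref{MAIN} with $\eta=1$ and $B=1$ gives the same formula for $m_N(\lambda;\nu)$ without the factor $\Delta(\sigma)$. Dividing the two proves the theorem. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{SING} and Corollary \ref{ALL}}

The factorization comes from the following lemma. Let $Z,Y,U_i$ be as in the Introduction. We give a vector of weight $N\lambda-\sum n_i\alpha_i$ in $V_\lambda^{\otimes N}$ the degree $(n_i)_{i\notin Z}$.

\begin{lem}\label{LEVI}
{\rm(1)} As a $\mf g_Z$-module, the part of $V_\lambda^{\otimes N}$ of degree $(n_i)_{i\notin Z}$ is a quotient of a direct sum of copies of $\bigotimes_{i\in Y}U_i^{\otimes n_i}$.

{\rm(2)} If $a(Z_\lambda;\nu)>0$, then $a(Z;\nu)>0$.
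\end{lem}

\begin{proof}
Let $\mf u$ be the span of the $f_\alpha$ with $\alpha$ not supported in $Z$, graded by the coefficients of $\alpha$ outside $Z$. For $i\notin Z$, the vector $f_{\alpha_i}$ is a highest weight vector for $\mf g_Z$. It generates a submodule of $\mf u$ that is isomorphic to $U_i$ if $i\in Y$, and trivial otherwise. These submodules generate the Lie algebra $\mf u$. Indeed, the subalgebra they generate is normalized by $\mf g_Z$. Its sum with the negative root spaces of $\mf g_Z$ is therefore a subalgebra containing every $f_{\alpha_i}$.

So the conclusion of (1) holds for the graded parts of any tensor power of the enveloping algebra $\mathcal U(\mf u)$. Since $\mf g_Z$ kills $v_\lambda$, the module $V_\lambda$ is a graded quotient of $\mathcal U(\mf u)$. This proves (1).

The factors of the tensor product that defines $a(Z_\lambda;\nu)$ are likewise generated by the $f_{\alpha_i}$, and they lie in $\mf u$. So if $a(Z_\lambda;\nu)>0$, some tensor power of $\mf u$ contains a $\mf g_{Z_\lambda}$-highest vector of weight $-\sum k_i\alpha_i$. This vector is $\mf g_Z$-highest and has degree $(k_i)_{i\notin Z}$, which gives (2).
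\end{proof}

\noindent{\it Completion of proof of Theorem \ref{SING}.}
Constants may now depend on $p$, and $\kappa$ stands for $\kappa(\nu^\flat)$. Write $\xi$ for the variables $z_j$ with $j\in Z$, and $z$ for the others. Let $\phi_i(\xi)$ be the character of $U_i$, normalized by $\phi_i(0)=1$. Let $\mathbf F(z,\xi)=F_\lambda$, and let $\mathbf B(z,\xi)$ be $1$ or $\Delta$. Put $F=\mathbf F(z,0)$, $B=\mathbf B(z,0)$ and $B_Z=\mathbf B(0,\xi)$. Then
\[
c_Z=[\xi^{k_Z}]\,B_Z\prod_{i\in Y}\phi_i^{k_i}
\]
equals $m(Z;\nu)$ or $a(Z;\nu)$ respectively. Deleting the nodes with $k_i=0$ changes none of the quantities in the theorem, so we assume all $k_i\ge1$.

We check that $\nu^\flat$ is dominant. For $j\in Z$ it is clear that $\nu^\flat(\alpha_j^\vee)\ge0$, and outside $Y\cup Z$ this number equals $\nu(\alpha_j^\vee)$. For $i\in Y$, either $\lambda_i>0$, or $i$ has a neighbor $l\notin Z$ with $k_l\ge\kappa$. In both cases $\nu^\flat(\alpha_i^\vee)\ge\kappa-2p\ge0$.

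Apply the construction of \S\ref{CONT} to $\nu^\flat$ on the diagram without $Z$. We take $\eta=0$ if $\mathbf B=1$, and $\eta=1$ if $\mathbf B=\Delta$. By \eqref{KQ} we have $Nq_i=O(1)$ for $i\in Y$. Hence $Y\subset I$, and both $x_i$ and $z_i$ are $O(1/\kappa)$ on $\dcal(t^*,c_0)$ for $i\in Y$.

Let $z'$ denote the variables outside $Y\cup Z$. Lemma \ref{LEVI}(1) with $N=1$ shows that
\[
\mathbf F=F_0(z')+\sum_{i\in Y}z_i\phi_i(\xi)F_i(z')+(\text{terms of degree}\ge2\text{ in }z_Y).
\]
Fix a torus $|\xi_j|=c\le1/e$ on which all $|\phi_i-1|\le\frac12$. Let $\widetilde{\mathbf F},\widetilde{\mathbf B}$ be obtained from $\mathbf F,\mathbf B$ by substituting $z_i/\phi_i(\xi)$ for $z_i$, $i\in Y$. Then $E=\widetilde{\mathbf F}-F$ vanishes to second order at $z_Y=0$.

To bound $E$, apply Proposition \ref{STEP} to $\mathbf F$ at the point $\tilde t$ with $\tilde t_j=1$ on $Z$, $x_i=c_1/e$ on $Y$, and $\tilde t_j=t_j^*$ elsewhere. As in Lemma \ref{HOL}, $\tilde h=h$ outside $Z$ and $\mathbf F(\tilde t)\asymp F(t^*)$. A path from $Y$ to a node with $\lambda_l>0$ avoids $Z$ after its last node in $Y$. So the proof of the upper bound in \eqref{QT} gives $N\tilde q_i\le\kappa$ for $i\in Y$. By (a) and (b),
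\[
|\mathbf F-F_0|\le C\frac\kappa NF(t^*)\qquad(|x_Y|\le c_1/e,\ |\xi|\le1/e),
\]
whenever $z'$ comes from a point of $\dcal(t^*,c_0)+\ii\R^r$. So $E$ obeys the same bound for $|x_Y|\le c_1/(2e)$. The Schwarz lemma gains a factor $|x_Y|^2$. Therefore, on $\dcal(t^*,c_0)+\ii\R^r$,
\begin{equation}\label{EB}
|E|\le\frac{C}{N\kappa}F(t^*).
\end{equation}

The factors of $\widetilde{\mathbf B}$ and $B$ whose roots meet $Y$ are $1+O(1/\kappa)$ on this set. Every other root is supported either in $Z$ or outside $Y\cup Z$. So \eqref{AMP} gives
\begin{equation}\label{BB}
|\widetilde{\mathbf B}|+\kappa\,|\widetilde{\mathbf B}-B_ZB|\le C\beta(1+|\omega|)^d .
\end{equation}

Put $m_0=\sum_{i\in Y}k_i$ and
\[
P=[\xi^{k_Z}]\prod_{i\in Y}\phi_i^{k_i}\Bigl(F^N(\widetilde{\mathbf B}-B_ZB)+\sum_{m=1}^{m_0}\binom NmF^{N-m}E^m\widetilde{\mathbf B}\Bigr).
\]
The powers $E^m$ with $m>m_0$ have degree greater than $m_0$ in $z_Y$. Hence, for every exponent $n$ with $n_i=k_i$ on $Y$,
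\begin{equation}\label{DIFF}
[z^n]P=[z^n\xi^{k_Z}]\,\mathbf F^N\mathbf B-c_Z\,[z^n]F^NB .
\end{equation}
By Cauchy's formula in $\xi$, the bounds \eqref{EB} and \eqref{BB}, and Lemma \ref{TAIL},
\[
\|H[P]\|_{C^d}\le C\beta\vcal/\kappa .
\]
If $B=1$, this and Proposition \ref{MAIN} give
\begin{equation}\label{REL}
|H[P](0)|\le C\kappa^{-1}H[F^NB](0).
\end{equation}

In the other case, note that $J\subset K$ is not adjacent to $Z$. So $W_J$ fixes $\nu^\flat-\nu$, and for $n=k(v_w)$ both terms on the right of \eqref{DIFF} alternate in $w\in W_J$. By \eqref{EXACT} and \eqref{INV}, Lemma \ref{WALL} applies to $H[P]$ and gives $|H[P](0)|\le C\vcal b(t^*)/\kappa$. The proof of Theorem \ref{IRR} shows that $H[F^NB](0)\asymp\vcal b(t^*)$. So \eqref{REL} holds again.

By \eqref{EXACT}, \eqref{DIFF} and \eqref{REL}, the multiplicity at $\nu$ is $c_Z+O(\kappa^{-1})$ times the multiplicity at $\nu^\flat$. This is the assertion if the integer $c_Z$ is positive. If $c_Z=0$, the multiplicity at $\nu$ vanishes by Lemma \ref{LEVI}(1). \hfill\qedsymbol

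\medskip

\noindent{\it Completion of proof of Corollary \ref{ALL}.}
Put $p_0=1$. Given $p_m$, choose an integer $p_{m+1}>2p_m$ so large that the three theorems apply, with errors less than $\epsilon$, when $p=p_m$ and $\kappa(\nu^\flat)\ge p_{m+1}$. Let $N_0=p_{r+1}$. One of the $r+1$ intervals $(p_m,p_{m+1}]$, $0\le m\le r$, contains no $k_i$. For this $m$ let $p=p_m$ and
\[
Z=\{j:\ \lambda_j=0,\ k_j\le p,\ k_l\le p\text{ for all }l\sim j\}.
\]
Then $k_i\le p$ on $Y\cup Z$.

Suppose that $\lambda_j=0$ and $j\notin Z$. Then $j$ or one of its neighbors has $k>p_{m+1}$. Since $\nu$ is dominant, $2k_j\le\sum_{l\sim j}|\alpha_l(\alpha_j^\vee)|k_l\le3\max_{l\sim j}k_l$. So in either case some neighbor $l$ has $k_l>p$. Then $k_l>p_{m+1}$ and $l\notin Z$. Hence $\kappa(\nu^\flat)\ge p_{m+1}$, which proves (1).

The condition in (2) is necessary for every $N$, by Lemma \ref{LEVI}(1). It is sufficient by Lemma \ref{LEVI}(2) and part (1), since $\Delta(\sigma)>0$. \hfill\qedsymbol

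\section{Examples: $G=SU(2)$, $SU(3)$ and $SO(5)$}\label{EX}

First let $G=SU(2)$ and $V_\lambda=\C^2$. Then $m_N=\binom Nk$, and its ratio to the leading term of Theorem \ref{WT} is $s(N-k)/s(N)$. At $k=N/2$ this is $1-\frac1{12N}+O(N^{-2})$, so the order $1/N$ is optimal. Equation \eqref{SADDLE} gives $e^{-\sigma_1}=k/(N+1-k)$. Theorem \ref{IRR} then holds with no error at all, because $a_N=\binom Nk-\binom N{k-1}$.

Next let $\dim V_\lambda=n+1$ and $\nu=0$, with $Nn$ even. This weight lies on the wall. Here $\tau=0$, $A_\lambda(0)=n(n+2)/12$, and $\sigma_1=\frac6{Nn(n+2)}(1+O(N^{-1}))$. Theorems \ref{WT} and \ref{IRR} give
\[
a_N(\lambda;0)=\frac{(n+1)^N}{\sqrt\pi}\Bigl(\frac6{Nn(n+2)}\Bigr)^{3/2}\bigl(1+O(N^{-1})\bigr),
\]
uniformly in $n\ge1$.

The last two examples show that $\kappa$ cannot be replaced by $N$ when $\lambda$ is singular. Let $G=SU(3)$, $V_\lambda=\C^3$ and $\nu=(N-2n,n,n)$. Then $k=(2n,n)$ and $\kappa=2n$. The multiplicity $m_N$ is a trinomial coefficient, and its ratio to the leading term of Theorem \ref{WT} is
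\[
\frac{s(N-2n)\,s(n)}{s(N)\,s(2n)}\ \longrightarrow\ \frac{s(n)}{s(2n)}=1-\frac1{12\kappa}+O(\kappa^{-2})\qquad(N\to\infty).
\]
So the order $1/\kappa$ in Theorem \ref{WT} is optimal.

Finally let $G=SO(5)$, $V_\lambda=\C^5$ and $\nu=(N-1,0)$. Then $k=(1,1)$ and $m_N=N$. Take for $Z$ the short simple root. The module $U_1$ is the three-dimensional irreducible module of $\mf{sl}_2$, and $\nu$ restricts to $0$, so $a(Z;\nu)=0$. By Lemma \ref{LEVI}, $a_N(\lambda;\nu)=0$ for every $N$, although the leading term of Theorem \ref{IRR} is positive.

\section{Final comments}\label{FINAL}

\subsection{General lattice paths}

Theorem \ref{WT} does not extend to arbitrary sets of steps. With steps $\{0,2,3\}\subset\Z$, for instance, no path ends at $1$. The special feature of characters is Lemma \ref{PBW}. It makes the covariance of one step comparable to a diagonal matrix in the basis of simple roots, throughout the closed chamber. In particular, Proposition \ref{STEP} and \eqref{LIP} give
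\[
\det\bigl(NA_\lambda(\tau)\bigr)\asymp\prod_ik_i\Bigl(1+\frac{k_i}N\Bigr),
\]
with constants independent of $\lambda$.

\subsection{Dependence of the constants}

We have not estimated how the constants grow with the rank of $G$, or with $p$ in Theorem \ref{SING}. For singular $\lambda$, Corollary \ref{ALL} therefore gives a relative error that tends to zero uniformly in $\lambda$ and $\nu$, but with no explicit rate in $N$ alone. We also do not determine the least $N_0$ for which Corollary \ref{ALL}(2) holds.

\begin{thebibliography}{FFL}

\bibitem[B]{B} P. Biane, Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mf g$-module, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993), 849--852.

\bibitem[ER]{ER} P. Etingof and E. Rains, Bounds for asymptotic characters of simple Lie groups, arXiv:2405.10341.

\bibitem[FFL]{FFL} E. Feigin, G. Fourier and P. Littelmann, Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations, Transform. Groups 22 (2017), 321--352.

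\bibitem[Fu]{Fu} W. Fulton, Introduction to Toric Varieties, Princeton University Press, 1993.

\bibitem[Ga]{Ga} D. Gardy, Some results on the asymptotic behaviour of coefficients of large powers of functions, Discrete Math. 139 (1995), 189--217.

\bibitem[GS]{GS} P. Graczyk and P. Sawyer, Sharp estimates of radial Dunkl and heat kernels in the complex case $A_n$, C. R. Math. 359 (2021), 427--437.

\bibitem[Ll]{Ll} M. Lladser, Mixed powers of generating functions, arXiv:math/0608398.

\bibitem[NC]{NC} A. Nazarov and V. Chizhikova, Probability measure near the boundary of tensor power decomposition for $\mf{so}_{2n+1}$, arXiv:2009.13555.

\bibitem[PR]{PR} O. Postnova and N. Reshetikhin, On multiplicities of irreducibles in large tensor product of representations of simple Lie algebras, Lett. Math. Phys. 110 (2020), 147--178.

\bibitem[TZ]{TZ} T. Tate and S. Zelditch, Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers, J. Funct. Anal. 217 (2004), 402--447; arXiv:math/0305251.

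\bibitem[T1]{T1} B. Trojan, Long time behaviour of random walks on the integer lattice, arXiv:1512.09035.

\bibitem[T2]{T2} B. Trojan, Asymptotic behavior of heat kernels and Green functions on affine buildings, arXiv:1310.2288.

\end{thebibliography}

\end{document}
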